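# Ferromagnetic Order in the Three-Dimensional Kondo Lattice Model with Classical Spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kondo lattice model with strong Hund coupling and classical Heisenberg spins is studied on the simple cubic lattice. Furukawa found a ferromagnetic instability of this model in infinite dimensions. We prove spontaneous magnetization at positive temperature in three dimensions, with full spin-rotation symmetry and at every chemical potential. The proof requires either an arbitrarily small Lorentzian level width, in which case one conduction orbital is enough, or many conduction orbitals. An exact trace identity bounds the electronic energy locally from below by a Heisenberg energy. A block-spin transformation then controls the fluctuations on all length scales. Neither a mean-field approximation nor reflection positivity is used.

## 1 Introduction

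Ferromagnetism generated by the motion of electrons is an old problem of condensed matter physics. The doped manganites give one of its simplest examples. Hund's rule ties the mobile $e_g$ electrons to the localized $t_{2g}$ spins, and the electrons gain kinetic energy when these spins are parallel [1–3].

Furukawa [4] solved this model for classical spins in dimension $D=\infty$. He found a ferromagnetic instability on doping and calculated the resistivity as a function of the magnetization. The solution is a single-site theory, so it cannot decide whether order survives long-wavelength fluctuations at $D=3$. Later work includes further dynamical mean-field calculations [5] and simulations of finite clusters [6].

Rigorous results on ferromagnetism of this kind concern ground states [7,8]. At positive temperature, the usual method for continuous symmetries is the infrared bound [9]. It rests on reflection positivity, which is known for lattice fermions at half filling with flux $\pi$ [10,11], but not for the doped cubic lattice. Without that method, Balaban [12] treated a class of classical $N$-vector models by renormalization. Very recently, order has been proved for the quantum Heisenberg ferromagnet [13], and for the half-filled Hubbard antiferromagnet, at positive temperature in $D\ge4$ [14]. We know of no corresponding theorem for isotropic double exchange at $D=3$.

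In this paper we prove such a theorem. The renormalization scheme follows the block-spin approach of Gawędzki and Kupiainen [15] and Balaban [12]. Following Brydges and Yau [16], we carry a polymer remainder and extract its quadratic part. An auxiliary radial variable makes the fluctuation field Gaussian in flat space. The remainder then needs no smoothness, and the argument is short enough to give in full.

## 2 Model

Let $\Lambda=(\mathbb Z/L\mathbb Z)^3$, with a unit vector $m_x$ at each site. Let $\mathcal T$ be the nearest-neighbour hopping with amplitude $-1$, and let $P$ be the projection with site blocks $P_x=(1+m_x\cdot\sigma)/2$. The one-electron Hamiltonian is

$$\mathcal H_J(m)=\mathcal T-J\,m\cdot\sigma+J=\mathcal T+2J(1-P).$$

For $J=\infty$ it is $\mathcal H_\infty=P\mathcal TP$, acting on the range of $P$.

We allow $N$ identical conduction orbitals coupled to the same localized spin. We also allow a level width $\Gamma\ge0$, as produced by a nonmagnetic wide-band reservoir at each site [17]. After the trace over electrons, the spins have the weight

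$$e^{-\lambda\Phi_J(m)},\qquad \lambda=N/T,\qquad \Phi_J=\operatorname{Tr}f(\mathcal H_J),\tag{1}$$

where $f(0)=0$ and

$$f'(E)=\int\frac{\Gamma/\pi}{(\omega-E)^2+\Gamma^2}\,\frac{d\omega}{1+e^{(\omega-\mu)/T}} .$$

For $\Gamma=0$, $f'$ is the Fermi function. The Hamiltonian of [4] has $N=1$ and $\Gamma=0$.

Fix $\mu\in\mathbb R$ and one of the following regimes:

- **(a)** $\Gamma>0$ is fixed and $0<T\le1$.
- **(b)** $\Gamma=0$ and $T$ lies in a fixed compact subset of $(0,\infty)$.

In either regime three properties hold uniformly in $T$. The function $f'$ is analytic and bounded in a strip about the real axis. It tends to zero in the strip as $\operatorname{Re}z\to+\infty$. Finally, $-f''\ge4c_0>0$ on $[-6,6]$. We use nothing else about $f$.

The spontaneous magnetization $M_s$ is the right derivative at $h=0$ of

$$\lim_{L\to\infty}|\Lambda|^{-1}\log\int e^{-\lambda\Phi_J+h\sum_xm_x^z}\,dm .$$

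The limit exists by the exponential locality shown in Section 3.1.

## 3 Results at $D=3$

**Theorem.** *In either regime there are finite $J_0$ and $\lambda_0$ such that, for $J_0\le J\le\infty$ and $N/T\ge\lambda_0$,*

$$M_s\ge1-(T/N)^{1/3}.$$

*The same lower bound holds for $\langle|\,|\Lambda|^{-1}\sum_xm_x|\rangle$ in zero field along a sequence of tori with $L\to\infty$.*

Thus the single-orbital model has a positive Curie temperature for every $\Gamma>0$ and all large $J$. At $\Gamma=0$, order holds at any given temperature once $N$ and $J$ are large.

Below, $C$ and $c$ denote positive constants, and lattice distances are in the maximum norm. For a field $\phi$ put

$$g_x(\phi)=\sum_{y\sim x}|\phi_y-\phi_x|^2,$$

where $y\sim x$ means nearest neighbours. Let $\bar g_{x,n}$ be the average of $g_y$ over $|y-x|\le n$.

### 3.1 The electronic energy

**An identity at $J=\infty$.** Let $(E_i,\psi_i)$ and $(\epsilon_\alpha,\varphi_\alpha)$ be the eigenpairs of $\mathcal H_\infty$ and $\mathcal T$. Put $O=P\mathcal T(1-P)$. Then

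$$\langle\psi_i|O|\varphi_\alpha\rangle=(\epsilon_\alpha-E_i)\langle\psi_i|\varphi_\alpha\rangle,\qquad 
\sum_\alpha(\epsilon_\alpha-E_i)|\langle\psi_i|\varphi_\alpha\rangle|^2=0 .$$

Since $\operatorname{tr}P_x=1$, the number $\operatorname{Tr}Pf(\mathcal T)$ is the energy $\Phi_{\rm F}$ of the aligned state. Taylor's formula gives

$$\Phi_\infty-\Phi_{\rm F}=\sum_{i,\alpha}k(E_i,\epsilon_\alpha)\,|\langle\psi_i|O|\varphi_\alpha\rangle|^2,$$

where

$$k(E,\epsilon)=-\int_0^1(1-s)f''(E+s(\epsilon-E))\,ds\ge2c_0 .$$

The function $\sqrt{k-c_0}$ is analytic near $[-6,6]^2$. Choose a fixed contour $\gamma$ close to $[-6,6]$ and enclosing it, and define

$$\Theta=\oint_\gamma\oint_\gamma\sqrt{k(z,w)-c_0}\;(z-\mathcal H_\infty)^{-1}O\,(w-\mathcal T)^{-1}\frac{dz\,dw}{(2\pi i)^2},\qquad d_x=\operatorname{tr}(\Theta\Theta^*)(x,x).$$

Because $\operatorname{Tr}OO^*=\frac14\sum_xg_x(m)$, we obtain

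$$\Phi_\infty-\Phi_{\rm F}=\sum_x\big(2\rho\,g_x+d_x\big),\qquad\rho=c_0/8.\tag{2}$$

Here $d_x\ge0$, and $d_x=0$ in the aligned state.

**Finite $J$.** For large $J$ we have $\Phi_J=\Phi_\infty+|\Lambda|f(2J)+\sum_xv_x$, where $2\pi i\,v_x$ is

$$\oint_\gamma f(z)\operatorname{tr}\big[(z-\mathcal H_J)^{-1}-P(z-\mathcal H_\infty)^{-1}P\big](x,x)\,dz
+\oint_{\gamma+2J}\big(f(z)-f(2J)\big)\operatorname{tr}(z-\mathcal H_J)^{-1}(x,x)\,dz .$$

The first integrand is $O(1/J)$ by the Schur complement formula. The second is $o(1)$ as $J\to\infty$, by the decay of $f'$.

**Locality.** Replace $\mathcal T$ by $\tau\mathcal T^S$, where $\mathcal T^S$ keeps only the bonds inside a set $S$. Write $P_x=U_x\operatorname{diag}(1,0)U_x^{-1}$. Let $\tau$ range over a small complex neighbourhood of $[-1,1]$, and each $U_x$ over a small neighbourhood of $SU(2)$ in $SL(2,\mathbb C)$.

In the local spin frames this changes only the hopping. It remains close in norm to a Hermitian operator of norm at most 6. Hence $d_x$ and $v_x$ continue analytically, with bounds $C$ and $o(1)$, uniformly in $S$ and $L$.

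Map the unit disc conformally onto the $\tau$-domain, with $0\mapsto0$ and positive derivative. Expand in the disc variable and evaluate at the preimage of $\tau=1$. (This device is familiar from Barvinok's interpolation method [18].) We get

$$d_x=\sum_nd_{x,n},\qquad v_x=\sum_nv_{x,n},\qquad |d_{x,n}|\le Ce^{-cn},\quad|v_{x,n}|\le o(1)e^{-cn}.\tag{3}$$

The bounds hold on the complex neighbourhood of the spins. The $n$th term involves only powers $\tau^j$ with $j\le n$. It is therefore a sum over closed walks in $S$ from $x$ of length at most $n$, with weights independent of $S$. Each term in (3) is real and $O(3)$ invariant; a spin reflection is implemented by complex conjugation.

Take $S=\Lambda$ and expand a term about the configuration aligned with $m_x$, along geodesics on the sphere. The stabilizer $O(2)$ of $m_x$ removes the linear term. It also forces the quadratic term to be a sum of scalar products. Let $\delta=\max_{|y-x|\le n}|m_y-m_x|$. By Cauchy's estimates, $d_{x,n}$ differs from its aligned value by $O(e^{-cn}\delta^2)$. Up to $O(e^{-cn}\delta^3)$, this difference is a form

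$$\sum_{y,z}q(y,z)\,(m_y-m_x)\cdot(m_z-m_x).$$

The same holds for $v_{x,n}$, with an extra factor $o(1)$.

Fix a range $R$. Subtract the aligned values from the terms with $n\le R$. Choose weights $p_n\propto e^{-cn/2}$ with $\sum_{n\le R}p_n=1$, and set

$$\Phi_x=\rho\,\bar g_{x,R}+\sum_{n\le R}\big(\rho\,p_n\bar g_{x,n}+d_{x,n}+v_{x,n}\big).$$

Up to a constant, $\Phi_J$ equals $\sum_x\Phi_x$ plus the terms of (3) with $n>R$.

Since $\delta^2\le C(n+1)^4\bar g_{x,n}$, we have $|v_{x,n}|\le\rho\,p_n\bar g_{x,n}$ for $J\ge J_0$, with $J_0$ independent of $R$. Let $q_x$ be the quadratic part of $\Phi_x$. Let $\delta$ now denote the oscillation of $m$ over the sites on which $\Phi_x$ depends. Then

$$\Phi_x\ge\rho\,\bar g_{x,R}-Ce^{-cR},\qquad|q_x|\le C\delta^2,\qquad|\Phi_x-q_x|\le C\delta^3.\tag{4}$$

By cubic symmetry, $\sum_xq_x$ has Fourier symbol $s_R|p|^2+O(|p|^4)$. As $R\to\infty$, $s_R$ converges exponentially to a number $s$. By (2) and (3), $c\le s\le C$.

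### 3.2 A class of weights

A scale is labelled by a large number $b$, its effective inverse temperature. For a small fixed $\eta>0$ define

$$R=\lceil(\log b)^2\rceil,\qquad\kappa=b^{\eta^4},\qquad\vartheta=1-\theta=b^{-\eta^2},\qquad\varepsilon=b^{-1/4}.$$

Let $\ell$ and $K$ be the least powers of two not below $b^{3\eta^2}$ and $b^\eta$, respectively. Put $A=K^5$. The next scale is $b'=Kb$, and primes refer to it.

Exponents $C$ in expressions such as $K^C$ are absolute and may change from line to line. We first take $\eta$ small and then $b$ large, so that for all exponents that occur,

$$R\le\kappa,\qquad\kappa^C\le K^{\eta^2},\qquad\ell^C\le K,\qquad K^C\le b^{1/100}.$$

A quantity is *negligible* if it is $O(b^{-n})$ for every $n$.

Tile the torus by *cells* of side $\ell$. A *polymer* $X$ is a union of cells, connected through faces, edges or corners. Its number of cells is $|X|$, and $X^+$ is $X$ with one layer of cells added.

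A probability density on unit-vector fields $Y$ is *of class $b$* if it is proportional to

$$e^{-H(Y)}\,\Xi(Y),\qquad H=\sum_xh_x,\qquad\Xi=\sum_{\{X_i\}}\prod_i\zeta(X_i,Y).\tag{5}$$

The last sum runs over families of mutually non-touching polymers. We require two conditions.

**(H)** The $h_x$ are translates of one quadratic form $\sum q(y,z)\phi_y\cdot\phi_z$. For all $\mathbb R^3$-valued fields,

$$\kappa^{-1}b\,e_x\le h_x\le\kappa b\,e_x,\qquad e_x=\sum_{|y-x|\le R}g_y .$$

The symbol of $H$ is $Q(p)=p\cdot Sp+O(|p|^4)$, with a stiffness matrix satisfying $b/2\le S\le2b$.

**(Z)** The activity $\zeta(X,\cdot)$ is real, measurable and $O(3)$ invariant, and depends only on the spins in $X$. It is covariant under translations by whole cells. With $h_X=\sum_{x\in X}h_x$,

$$|\zeta(X,Y)|\le\varepsilon_X(1+h_X)^2\,\Omega_X,\qquad\Omega_X=\exp\sum_{x\in X}(\theta h_x-A)_+,$$

$$\sup_{\text{cells }\Delta}\ \sum_{X\supset\Delta}\varepsilon_Xe^{|X|}\le\varepsilon .$$

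We shall twice expand a product of factors, called *objects*. Each object $o$ has a connected *core* of cells and a weight $w(o)$. Enlarge each core by three layers, and group a family of objects into the connected components of the enlarged cores. For a large absolute constant $C_1$, put

$$\omega=\sup_\Delta\sum_{o:\ {\rm core}(o)\supset\Delta}w(o)\,e^{C_1|{\rm core}(o)|}.$$

Consider connected families with at least $n$ objects whose enlarged union $X$ contains a given cell. For $n=1,2$ and small $\omega$,

$$\sum_{\rm families}C^{|X|}\prod_ow(o)\le(C\omega)^n.\tag{6}$$

This is the usual tree bound: choose a spanning tree, sum from its leaves, and apply Cayley's formula.

**Lemma 1.** *For $J\ge J_0$ and large $\lambda$, the weight (1) is of class $b=s\lambda$, with $S/b-1$ negligible.*

*Proof.* Put $h_x=\lambda q_x$. Apply (4) to spins on a great circle with oscillation $1/\lambda$. Both errors are then much smaller than $\bar g_{x,R}$. By homogeneity, $q_x\ge\rho\,\bar g_{x,R}/2$ on all fields. Together with the upper bound in (4), this gives (H).

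For a cell $\Delta$ put $V_\Delta=\sum_{x\in\Delta}(\lambda\Phi_x-h_x)$. If $h_x\le b^{1/10}$ throughout $\Delta$, then (4) gives $|V_\Delta|\le\ell^Cb^{-7/20}$. Otherwise use $\lambda\Phi_x\ge h_x/\kappa-1$ and $\vartheta\le1/(2\kappa)$ to get

$$e^{-V_\Delta}\le\Omega_\Delta\exp\big(\ell^3(A+1)-b^{1/10}/(2\kappa)\big),\qquad\Omega_\Delta\ge\exp(b^{1/10}/2).$$

In both cases $|e^{-V_\Delta}-1|\le b^{-1/3}\Omega_\Delta$.

For a union of cells $X$, let $W(X)$ be the sum over $x\in X$ of the terms $n>R$ in (3), with hopping restricted to $X$. Define

$$W_X=\sum_{X_1\subset X}(-1)^{|X\setminus X_1|}W(X_1),$$

so that $W(\Lambda)=\sum_XW_X$. Only walks visiting every cell of $X$ contribute to $W_X$. Thus $X$ is connected, and the walk has length at least $c\ell(|X|-8)$. By (3),

$$\lambda|W_X|\le C\lambda\ell^3|X|2^{|X|}e^{-c\max(R,\ \ell(|X|-8))}.$$

This is at most $b^{-1}e^{-C_2|X|}$ for any fixed $C_2$, once $b$ is large.

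Expand in the objects $e^{-V_\Delta}-1$ and $e^{-\lambda W_X}-1$, with cores $\Delta$ and $X$. Then (6), with $\omega\le Cb^{-1/3}$, gives (Z). ∎

### 3.3 The block-spin transformation

Divide the torus into blocks $B_u$ of side $K$. Write $u(x)$ for the block containing $x$, and $\bar\phi_u$ for a block average. Put $a=b'$ and

$$U(\phi,Y')=H(\phi)+a\sum_u|Y'_u-\bar\phi_u|^2,\qquad G(\phi)=U(\phi,0).$$

Given $Y$, we generate a coarse field $Y'$ in two steps.

1. Choose an independent scalar field $r\in[-\frac12,\frac12]^\Lambda$ with density proportional to $e^{-G(r)}\prod_x(1+r_x)^2$. Set $\phi_x=(1+r_x)Y_x$.
2. Choose the unit vectors $Y'_u$ independently, with densities proportional to $e^{-a|Y'_u-\bar\phi_u|^2}$.

**Proposition 2.** *Suppose that $Y$ has a law of class $b$, and that $L/(K\ell')$ is an integer at least 100. For large $b$, the law of $Y'$ has the form (5) and satisfies all conditions of class $b'$, with the bounds on the stiffness replaced by $\|S'/b'-S/b\|\le b^{-1/5}$.*

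The proof occupies Sections 3.3–3.5.

The factor $(1+r_x)^2$ is the Jacobian of polar coordinates. The normalization in step 2 is

$$\int_{S^2}e^{-a|Y'_u-\bar\phi_u|^2}dY'_u=\frac\pi a\,\frac{e^{-a(1-|\bar\phi_u|)^2}}{n(|\bar\phi_u|)},\qquad n(t)=\frac t{1-e^{-4at}} .$$

Hence the density of $Y'$ is proportional to

$$\int d\phi\;e^{-U(\phi,Y')}\;\Xi(Y)\prod_uF_u,\tag{7}$$

where $Y=\phi/|\phi|$, $r=|\phi|-1$ and

$$F_u=\mathbf 1_u\,n(|\bar\phi_u|)\exp\Big[h_{B_u}(\phi)-h_{B_u}(Y)-h_{B_u}(r)+a(1-|\bar\phi_u|)^2-a\bar r_u^2\Big].$$

The indicator $\mathbf 1_u$ imposes $|r_x|\le\frac12$ within distance $R+1$ of $B_u$.

**The Gaussian form.** We construct all kernels on $\mathbb Z^3$ and then periodize them.

By (H), $Q(p)\ge cb|p|^2/\kappa$ and $|Q(p)-p\cdot Sp|\le\kappa^Cb|p|^4$. Therefore $Q(p)\ge\frac b4\min(|p|^2,K^{-1})$. Split a field into momenta below and above $1/K$, and apply the block Poincaré inequality to the first part. This gives

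$$G(\xi)\ge cbK^{-2}\|\xi\|^2,\qquad G(\xi)\ge\frac b\kappa\sum_xg_x(\xi).\tag{8}$$

Following Combes and Thomas [19], conjugate $G$ by $e^{q\cdot x}$ with $|q|\le c/K$. For $|p|\le\kappa^{-C}$, the symbol changes by at most $Cb(|p||q|+|q|^2)$. For the remaining $p$, it changes by at most $\kappa^Cb|q|\le K|q|Q(p)$. The projection onto block averages changes by $O(K|q|)$ in norm. Thus the form changes by at most $CK|q|G$. It follows that

$$\|\mathbf 1_{B_u}G^{-1}\mathbf 1_{B_v}\|\le CK^2b^{-1}e^{-c|u-v|}.\tag{9}$$

Let $\mathcal M$ be the block-averaging operator. The minimizer of $U(\cdot,Y')$ is $\mathcal AY'$, where $\mathcal A=aG^{-1}\mathcal M^*$. The operator $\mathcal A$ preserves constants and decays exponentially by (9). Moreover,

$$Q\mathcal A\delta_v=a\mathcal M^*(\delta_v-\mathcal M\mathcal A\delta_v),$$

and the bracket has $\ell^1$ norm at most $C$ by (9). Fourier inversion therefore gives

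$$|\nabla_x\mathcal A(x,v)|\le C\kappa K\int\frac{d^3p}{|p|\prod_i(1+K|p_i|)}\le\frac{C\kappa}K .$$

Cut off $\mathcal A(x,v)$ at $|u(x)-v|\le R'/2$. Adjust the entry $v=u(x)$ so that constants are still preserved. This is a negligible change. Call the resulting image of $Y'$ the *background* $\psi$. On $B_u$ and its neighbouring blocks,

$$|\nabla\psi|\le\kappa^CK^{-1}(e'_u)^{1/2},\qquad|\psi-Y'_u|\le K^C(e'_u)^{1/2},\tag{10}$$

where $e'_u=e'_u(Y')$.

Next cut off the covariance $(2G)^{-1}$ at distance $KR'$. Subtract the identity times a Schur bound for the removed part. Write the result as $(2\tilde G)^{-1}$. Then $G\le\tilde G\le2G$. A Neumann series in an exponentially weighted Schur norm shows that the kernel of $\tilde G-G$ is at most a negligible multiple of $e^{-c|x-y|/K}$.

With $\phi=\psi+\xi$ we obtain

$$U(\phi,Y')=U(\psi,Y')+\tilde G(\xi)+\sum_{\Delta,\Delta'}t_{\Delta\Delta'} .\tag{11}$$

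The sum runs over pairs of *coarse cells*, which have side $K\ell'$ in the fine lattice. Each $t_{\Delta\Delta'}$ is a sum of terms $\xi_x\cdot\xi_y$ and $\xi_x\cdot Y'_v$, with negligible and exponentially decaying coefficients. We set it to zero if one of its variables has $|\xi_x|>b$. This does not change (7).

From now on $\mathbb E$ is the expectation with density proportional to $e^{-\tilde G(\xi)}$. Variables more than $KR'$ apart are independent under $\mathbb E$.

**The coarse energy density.** Distribute $U$ over sites by

$$U_x=h_x(\phi)+aK^{-3}|Y'_{u(x)}-\bar\phi_{u(x)}|^2,$$

and define $G_x$ likewise. Subscripts that are sets denote sums.

Let $E_u$ be the average of $U_{B_v}(\psi,Y')$ over $|v-u|\le1$. For neighbouring blocks,

$$|\bar\psi_u-\bar\psi_v|^2\le CK^{-1}\sum_{x\in B_u\cup B_v}g_x(\psi).$$

Hence $E_u\ge\nu g_u(Y')$, with $\nu=cb'/\kappa$. Define

$$h^0_u=E_u-\nu g_u+\nu\bar g_{u,R'} .$$

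Then $\sum_uh^0_u=U(\psi,Y')$. For every union $X$ of coarse cells,

$$U_X(\psi,Y')\le h^0_{X^+}.\tag{12}$$

Comparison with $\phi=0$ shows that $U(\psi,Y')\le2a\|Y'\|^2$ for all vector fields $Y'$. Since $E_u$ is local and unchanged by adding a constant to $Y'$,

$$c\kappa^{-1}R'^{-3}\,b'e'_u\le h^0_u\le CR'^4\,b'e'_u.\tag{13}$$

These bounds imply the first part of (H) at scale $b'$, with a factor two to spare.

The exact minimum of $U$ is the form $(a^{-1}+\mathcal MQ^{-1}\mathcal M^*)^{-1}$. As $p\to0$, the singular part of its inverse symbol is $K^{-3}/Q(p/K)$. Its stiffness is thus $KS$, and that of $\sum_uh^0_u$ differs from $KS$ negligibly.

**Counterterms.** Call a fine polymer *small* if $|X|\le4\log b$, and let $x_0$ be its first site in lexicographic order. In Section 3.5 we define a function $I_X(Y')$. It is a constant of size at most $K^C\varepsilon_X$, plus a quadratic form $I^{(2)}_X$ satisfying

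$$|I_X^{(2)}|\le K^C\varepsilon_X\,b'e'_{u(x_0)}.\tag{14}$$

The construction is covariant under block translations. Put

$$h'_u=h^0_u-\sum_{X\ {\rm small},\ x_0\in B_u}I_X^{(2)} .$$

The relative change in the density is at most $K^C\varepsilon$. This proves the assertions about $H'$ and $S'$ in Proposition 2.

The *core* of a fine polymer is the union of the coarse cells it meets. Let $I_{\mathcal D}$ be the sum of $I_X$ over small $X$ with core $\mathcal D$. Such a core fits in a cube of eight coarse cells. Then (7) is proportional to

$$e^{-H'(Y')}\ \mathbb E\Big[\Xi\,\prod_\Delta F_\Delta\prod_{\Delta,\Delta'}e^{-t_{\Delta\Delta'}}\prod_{\mathcal D}e^{-I_{\mathcal D}}\Big],\qquad F_\Delta=\prod_{B_u\subset\Delta}F_u .\tag{15}$$

### 3.4 Large fields

First expand $\Xi$ in (15). Leave $F_\Delta$ unexpanded on the cores of the chosen polymers. Write every other factor as one plus its difference from one. The objects and their assigned weights are:

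| Object | Core | Weight |
|---|---|---|
| $\zeta(X,Y)$ | core of $X$ | $K^C\lvert X\rvert^2\varepsilon_X$ |
| $F_\Delta-1$ | $\Delta$ | $K^Cb^{-1/2}$ |
| $e^{-t_{\Delta\Delta'}}-1$ | a shortest chain from $\Delta$ to $\Delta'$ | $b^{-1}e^{-2C_1\lvert{\rm core}\rvert}$ |
| $e^{-I_{\mathcal D}}-1$ | $\mathcal D$ | $K^C\varepsilon$ |

The chains are chosen covariantly under cell translations. By independence, the expectation factorizes over the components of the enlarged cores.

Define $\zeta'(X',Y')$ as the sum of these expectations over connected families with enlarged union $X'$. This gives (5) at the next scale, with the required locality and symmetries. It remains to prove the bound in (Z).

Call a coarse cell $\Delta$ *bad* if $b|\xi_x|^2>K^{10}$ or $b'e'_u>K^6$ somewhere in $\Delta^+$. Otherwise call it *good*.

Near each block of a good cell, $\phi$ lies within $K^Cb^{-1/2}$ of the unit vector $Y'_u$, by (10). To first order, $Y-Y'_u$ and $r$ are the transverse and longitudinal parts of $\phi-Y'_u$. The quadratic terms in the exponent of $F_u$ therefore cancel. Throughout a good cell,

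$$|F_\Delta-1|\le K^Cb^{-1/2},\qquad h_x(Y)\le h_x(\phi)+1\le K^C,\qquad h_x(\psi)\le\kappa^CK^3.\tag{16}$$

In every block we have the bound

$$F_u\,e^{\theta h_{B_u}(Y)}\le2e^{\theta_1U_{B_u}(\phi,Y')},\qquad\theta_1=1-\vartheta_1,\quad\vartheta_1=\vartheta\kappa^{-3}.\tag{17}$$

To see this, note that $n\le2$ on the support of $F_u$. The exponent on the left is $U_{B_u}-\Upsilon$, where $\Upsilon$ is the following sum of four nonnegative terms:

$$\Upsilon=\vartheta h_{B_u}(Y)+h_{B_u}(r)+a\bar r_u^2+a\big[|Y'_u-\bar\phi_u|^2-(1-|\bar\phi_u|)^2\big].$$

By (H), $h_x(\phi)\le C\kappa^2(h_x(Y)+h_x(r))$. The block Poincaré inequality gives

$$a(1+\bar r_u-|\bar\phi_u|)^2\le CaK^{-3}\sum_{x\in B_u}|Y_x-\bar Y_u|^2\le C\kappa\,h_{B_u}(Y).$$

Thus $U_{B_u}\le C\kappa^2\Upsilon/\vartheta$, which proves (17).

**Lemma 3.** *Consider a family with union of cores $Z$ and enlarged union $X'$. The expectation of the absolute value of its product, including the unexpanded factors $F_\Delta$, is at most*

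$$C^{|Z|}\,\Omega'_{X'}\prod_ow(o).$$

*An additional factor $e^{-K}$ is gained on the event that $Z$ contains a bad cell or that $\theta h_x(Y)>A$ at some site of a chosen polymer.*

*Proof.* Put $\delta=\vartheta_1/100$ and $\delta'=\delta/\kappa'$. Fix the set $\mathcal B$ of bad cells in $Z$. A large variable can make at most 27 cells bad. On this event, therefore,

$$1\le\exp\Big\{\delta'\Big[K^{-4}b\sum_{x\in\mathcal B^+}|\xi_x|^2+\sum_{u\in\mathcal B^+}b'e'_u-\frac{K^6|\mathcal B|}{27}\Big]\Big\}.\tag{18}$$

We insert this factor. Its last term gains at least $K^6/\ell$ in the exponent per bad cell.

Objects whose cores avoid $\mathcal B$ are bounded by their weights, using (14) and (16), apart from the factors $\Omega_X$. The tail objects are always bounded by their weights. On $\mathcal B$, (17) bounds the factors $F_\Delta$, $|F_\Delta-1|$ and $\Omega_X$ together by

$$\exp\big(\theta_1U_{\mathcal B}(\phi,Y')+K|\mathcal B|\big).$$

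By (14), the counterterms meeting $\mathcal B$ cost at most $\exp(C|\mathcal B|+\delta h'_{\mathcal B})$.

Always $h_x(Y)\le b^2$, and at most $(K\ell')^3$ chosen polymers meet a coarse cell. Their polynomial factors, and the restoration of all assigned weights, thus cost at most $e^{K^4|\mathcal B|}$.

Bound the remaining part of $\prod\Omega_X$, which lies in good cells, by

$$\sum_V\exp\big(\theta_1h_V(\phi)-(A-1)|V|\big).$$

Here $V$ runs over sets of sites in $Z\setminus\mathcal B$, and $|V|$ counts sites. If one of the factors in the good cells exceeds one, the empty set can be omitted. We must now integrate $e^q$, where

$$q(\xi)=\theta_1\big[U_{\mathcal B}(\psi+\xi,Y')+h_V(\psi+\xi)\big]+\delta'K^{-4}b\sum_{x\in\mathcal B^+}|\xi_x|^2 .$$

Choose $0\le\chi\le1$ equal to one on $\mathcal B$ and zero outside $\mathcal B^+$, with $|\nabla\chi|\le C/(K\ell')$. The bracket in $q$ is at most

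$$\sum_x\chi_xU_x+\sum_{x\in V}(1-\chi_x)h_x .$$

Write $U_x(\psi+\xi,Y')=U_x(\psi,Y')+2j_x(\xi)+G_x(\xi)$, with $j_x$ linear. Then

$$\sum_x\chi_xj_x(\xi)=\sum_xj_x(\chi\xi)+\sum_xj_x\big((\chi_x-\chi)\xi\big).$$

The first sum would vanish for the exact minimizer. For $\psi$, it is bounded by $|\mathcal B|+\delta G(\xi)$.

The second sum is supported in $\mathcal B^{++}$. By (H) and (8),

$$\sum_xG_x\big((\chi_x-\chi)\xi\big)\le\kappa^C\ell'^{-2}\,bK^{-2}\|\xi\|^2\le\delta^2G(\xi).$$

The Schwarz inequality therefore bounds that sum by $\frac\delta2\big(U_{\mathcal B^{++}}(\psi,Y')+G(\xi)\big)$.

For $x\in V$, (16) and $A=K^5$ give

$$h_x(\psi+\xi)\le(1+\delta)h_x(\xi)+\frac2\delta h_x(\psi)\le(1+\delta)h_x(\xi)+\frac A4 .$$

The last term of $q$ is at most $\delta G$ by (8). Altogether, for every $\xi$,

$$q(\xi)\le(\theta_1+5\delta)G(\xi)+(\theta_1+\delta)U_{\mathcal B^{++}}(\psi,Y')+2|\mathcal B|+\frac A4|V| .\tag{19}$$

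We use the following Gaussian fact. If $q$ depends on only $n$ sites and $q\le(1-\alpha)\tilde G+q_0$ everywhere, then

$$\mathbb E\,e^q\le\alpha^{-3n/2}e^{q_0}.$$

Indeed, minimize $\tilde G$ over the other sites. The minimum is the quadratic form of the marginal Gaussian, and the remaining integral is explicit. In our case $\alpha=\vartheta_1/2$ and

$$n\le27(K\ell')^3|\mathcal B|+(2R+3)^3|V| .$$

By (12), all terms depending on $Y'$ in (18), (19) and the counterterms sum to at most $(\theta_1+4\delta)h'_{\mathcal B^{+++}}$. Since $\vartheta'\le\vartheta_1/2$, we have $\theta_1+4\delta\le\theta'$. These terms are therefore at most

$$\log\Omega'_{X'}+C\ell'^3A'|\mathcal B| .$$

The total cost per bad cell is at most $K^{11/2}$, because $A'\le CK^{5+5\eta}$. This is much smaller than the gain $K^6/\ell$. Each bad cell thus retains a factor $e^{-K^5}$, and each site of $V$ retains a factor $e^{-A/2}$. Summing over $\mathcal B$ and $V$ proves both statements. ∎

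A fine polymer has

$$|{\rm core}(X)|\le C\big(1+|X|\ell/(K\ell')\big).$$

Consequently $|X|^2e^{C_1|{\rm core}(X)|}\le Ce^{|X|/2}$, and (6) applies with $\omega\le K^C\varepsilon$.

Families of two or more objects contribute at most $K^C\varepsilon^2$ to the sum in (Z). A single object of the second or third type contributes at most $K^Cb^{-1/2}$. So does a single polymer that is not small, because of the spare factor $e^{-|X|/2}$. All these contributions are much smaller than $\varepsilon'=\varepsilon K^{-1/4}$.

### 3.5 The first-order terms

The remaining contributions are

$$\mathcal R_{\mathcal D}=\sum_{X\ {\rm small},\ {\rm core}(X)=\mathcal D}\mathbb E\Big[\zeta(X,Y)\prod_{\Delta\subset\mathcal D}F_\Delta\Big]+e^{-I_{\mathcal D}}-1 .$$

We now define $I_X$ so that the leading terms cancel.

Let $\hat X$ be the cube of radius $\ell^2$ about $x_0$. Define $\zeta^\flat(X,\phi)$ to be $\zeta(X,\phi/|\phi|)$ when $|\phi|\ge\frac12$ on $\hat X$ and $\theta h_x(Y)\le A$ on $X$, and zero otherwise. Then $|\zeta^\flat|\le K^C\varepsilon_X$. The function

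$$\Psi_X(\varphi)=\mathbb E\,\zeta^\flat(X,\varphi+\xi)$$

is $O(3)$ invariant. It is smooth, being the Gaussian convolution of a bounded function.

Let $e$ be a constant unit vector and $\varphi$ a field on $\hat X$. Put $\varrho^2=b\max_{\hat X}|\varphi|^2$. On the support of $\zeta^\flat$ we have $|\nabla Y|\le2|\nabla\phi|$. Also, (8) gives $\mathbb E|\nabla\xi|^2\le C\kappa/b$. Hence (Z) implies

$$\big(\mathbb E|\zeta^\flat(X,e+\varphi+\xi)|^2\big)^{1/2}\le\varepsilon_X\ell^C(1+\varrho^2)^2.\tag{20}$$

Extending $\varphi$ by zero shows that its squared Cameron–Martin norm $\|\varphi\|_*^2$, for the Gaussian restricted to $\hat X$, is at most $\ell^C\varrho^2$. The shift formula reads

$$\Psi_X(e+t\varphi)=\mathbb E\Big[\zeta^\flat(X,e+\xi)\,e^{t\langle\varphi,\xi\rangle_*-t^2\|\varphi\|_*^2/2}\Big].$$

Suppose that $\varphi\perp e$. Rotation by $\pi$ about $e$ makes this an even function of $t$. The full stabilizer $O(2)$ makes its quadratic part a sum of scalar products. Therefore

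$$\Psi_X(e+\varphi)=\Psi_X(e)+\sum_{y,z\in\hat X}q_X(y,z)\,\varphi_y\cdot\varphi_z+O(\varepsilon_X\ell^C\varrho^4).\tag{21}$$

Here $|q_X(y,z)|\le\varepsilon_X\ell^Cb$, and neither $q_X$ nor $\Psi_X(e)$ depends on $e$.

For $\|\varphi\|_*\le1$, the error bound follows by differentiating the shift formula four times and using the Schwarz inequality. For $\|\varphi\|_*>1$ we have $\varrho\ge\ell^{-C}$, and the bound follows from (20) by estimating each term separately.

Define

$$I_X(Y')=\Psi_X(e)+\sum_{y,z}q_X(y,z)\,(\psi_y-\psi_{x_0})\cdot(\psi_z-\psi_{x_0}).$$

By (10), this satisfies (14). It is covariant under block translations because $\ell$ divides $K$.

If $Y'$ makes a cell of $\mathcal D$ bad, Lemma 3 bounds $\mathcal R_{\mathcal D}$ by a negligible multiple of $\Omega'_{X'}$. Suppose that it does not. By (8), the probability that $\xi$ makes such a cell bad is negligible. Lemma 3 and (16) then give

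$$\mathbb E\Big[\zeta(X,Y)\prod_{\Delta\subset\mathcal D}F_\Delta\Big]=\Psi_X(\psi)+O(K^C\varepsilon_Xb^{-1/2})\,\Omega'_{X'} .$$

Take $e=\psi_{x_0}/|\psi_{x_0}|$. The nearby coarse spins satisfy

$$e\cdot Y'_v=1-\tfrac12|Y'_v-e|^2=1-O(K^C/b).$$

Since the background preserves constants, $e\cdot\psi_y=1+O(K^C/b)$ on $\hat X$. Removing this longitudinal deviation is a shift of Cameron–Martin norm at most $K^Cb^{-1/2}$. It changes $\Psi_X$ by at most $K^C\varepsilon_Xb^{-1/2}$, and the quadratic form by less.

The transverse part of $\psi_y$ is that of $\psi_y-\psi_{x_0}$. For this part, (10) gives

$$\varrho^2\le\ell^CbK^{-2}e'_{u(x_0)}\le\ell^CK^{-3}h'_{u(x_0)} .$$

Thus (21) yields

$$|\Psi_X(\psi)-I_X|\le\varepsilon_X\big[\ell^CK^{-6}(h'_{u(x_0)})^2+K^Cb^{-1/2}\big].$$

The sum of $\varepsilon_X$ over polymers with core $\mathcal D$ is at most $\ell^CK^3\varepsilon$. Also $e^{-I_{\mathcal D}}-1=-I_{\mathcal D}+O(K^C\varepsilon^2)$. We conclude that

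$$|\mathcal R_{\mathcal D}|\le\big(\ell^CK^{-3}\varepsilon+K^Cb^{-1/2}\big)(1+h'_{X'})^2\,\Omega'_{X'} .$$

The prefactor is much smaller than $\varepsilon'$. Each $\mathcal D$ has bounded size, and boundedly many of the corresponding $X'$ contain a given cell. This proves (Z) at scale $b'$ and completes the proof of Proposition 2. ∎

### 3.6 The magnetization

Put $b_0=s\lambda$ and $b_{k+1}=K_kb_k$. For any $n$, take

$$L=100\,\ell_nK_0\cdots K_{n-1}.$$

The divisibility conditions hold because $\ell_k$ and $K_k$ are nondecreasing powers of two. The sum $\sum_kb_k^{-1/5}$ is small, so the stiffness stays in its allowed interval. Lemma 1 and Proposition 2 give jointly distributed fields

$$m=Y^{(0)},\ Y^{(1)},\ \dots,\ Y^{(n)},$$

where $Y^{(k)}$ has a law of class $b_k$.

Consider one such law, on a torus with $\mathcal V$ sites. A family contains at most $\mathcal V$ polymers, and $(1+h_X)^2\le b^5|X|^2$. Hence (Z) gives

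$$|\Xi|\le b^{6\mathcal V}e^{\theta H}.$$

For a lower bound on the normalization, restrict all spins to lie within $1/b$ of a fixed direction. Then $h_x\le1$, and

$$\sum_{X\ {\rm touching}\ X_0}|\zeta(X)|\,e^{|X|/2}\le\ell^C\varepsilon|X_0|\le|X_0|/2$$

for every polymer $X_0$. Under this condition the Kotecký–Preiss theorem [20] gives $\Xi>0$ and $|\log\Xi|\le\mathcal V$. The integral of (5) is therefore at least $b^{-C\mathcal V}$.

It follows that $\langle e^{\vartheta H}\rangle\le b^{C\mathcal V}$. Jensen's inequality and (H) give

$$\mathcal V^{-1}\sum_x\langle g_x(Y)\rangle\le\frac{C\kappa\log b}{\vartheta b}.\tag{22}$$

The same comparison of integrals for the auxiliary field gives $\langle G(r)\rangle\le C\mathcal V\log b$. By (8), the spatial mean of $\langle r_x^2\rangle$ is at most $K^C/b$.

Given $\phi$, the variable $|Y'_u-\bar\phi_u|^2-(1-|\bar\phi_u|)^2$ has a truncated exponential distribution, with mean at most $1/a$. Combining these facts with the block Poincaré inequality,

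$$\mathcal V^{-1}\sum_x\big\langle|Y_x-Y'_{u(x)}|\big\rangle\le K^Cb^{-1/2}\le b^{-2/5}.$$

The last torus has side $100\,\ell_n$. By (22) and the Poincaré inequality, the spatial mean of $Y^{(n)}$ has expected length at least $1-b_n^{-2/5}$. Writing $\bar m=|\Lambda|^{-1}\sum_xm_x$ and summing over scales, we obtain

$$\langle|\bar m|\rangle\ge1-\sum_{k\le n}b_k^{-2/5}\ge1-\lambda^{-1/3}$$

for large $\lambda$, uniformly in $n$.

The last step is the usual passage from long-range order to spontaneous magnetization [21]. The direction of $\bar m$ is uniform and independent of its length. Restrict it to a cap of angle $\alpha$ about the $z$ axis and apply Jensen's inequality. For $h>0$,

$$\big\langle e^{h|\Lambda|\bar m^z}\big\rangle\ge c_\alpha\exp\big(h|\Lambda|\cos\alpha\,\langle|\bar m|\rangle\big).$$

Let $n\to\infty$, then $h\downarrow0$, then $\alpha\downarrow0$. This gives $M_s\ge1-\lambda^{-1/3}$ and proves the Theorem. ∎

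## 4 Discussion

The ferromagnetic instability found at $D=\infty$ in [4] thus corresponds to a true ordered phase at $D=3$ in the regimes (a) and (b). No direct exchange or magnetic anisotropy has been added, and the chemical potential is arbitrary. The order comes from the electronic kinetic energy through the identity (2). A sufficiently weak nearest-neighbour antiferromagnetic superexchange only reduces $\rho$ in that identity, so the Theorem also holds in its presence.

The dimension enters through $b'=K^{D-2}b$. At $D=3$ the effective temperature falls at each step, and the directional fluctuations are summable over scales. The iteration would not close at $D=2$, in agreement with the absence of order there [22].

The result has three limitations. First, it does not cover $N=1$ together with $\Gamma=0$. In that case the electronic correlation length grows as $1/T$, which exceeds the range allowed in Lemma 1. The constants $J_0$ and $\lambda_0$ are accordingly not uniform as $\Gamma\to0$. Second, the constants are not suitable for estimating the Curie temperature of a material. Third, we have treated the magnetic part of [4] only. The relation $\rho(M)/\rho(0)=1-CM^2$ between resistivity and magnetization concerns small magnetization, and it is not derived here at $D=3$.
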